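\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\Sp}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}

\title{\Large\bfseries A Short Proof of Rigidity for Finite Sums of\\
Weighted Composition Operators on the Fock Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{14cm}\small
\noindent\textbf{Abstract}\quad
Lin, Lu, Yang and Zu proved that boundedness, compactness and membership
in $\Sp_p$, $0<p<\infty$, pass from a finite sum of weighted composition
operators on the Fock space to its summands, provided the symbols are
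distinct. We give a short, self-contained proof, which includes their
essential norm and Schatten norm estimates. The symbols are shown to be
affine by applying the maximum principle to the images of the monomials.
The Schatten estimates come from two applications of H\"older's
inequality, with no discretization. The argument also covers sums of
generalized Volterra-type integral operators.
\end{minipage}
\end{center}

\section{Introduction}\label{sec:introduction}

An analytic self-map $\varphi$ of a domain acts on analytic functions by
$C_\varphi f=f\circ\varphi$; the book \cite{CM} describes how the
properties of this operator depend on $\varphi$. When several such
operators are added, their singularities may cancel. On the Hardy and
Bergman spaces, for instance, two noncompact composition operators can
have a compact difference \cite{SS,Moorhouse,KM}.

Fock spaces are more rigid. For $\alpha>0$, let $\F_\alpha^2$ be the
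Hilbert space of entire functions with
\[
\|f\|^2=\frac{\alpha}{\pi}\int_\C|f(z)|^2e^{-\alpha|z|^2}\,dA(z)<\infty,
\]
where $dA$ is area measure. Only affine maps induce bounded composition
operators on this space \cite{CMS}. For the weighted composition operator
$W_{u,\varphi}f=u\cdot(f\circ\varphi)$, with entire weight $u$ and entire
symbol $\varphi$, boundedness and compactness were characterized by Ueki
\cite{Ueki} and Le \cite{Le}. Essential norms and Schatten classes are
treated in \cite{TKsingle,Mengestie13}. The relevant quantity is
\[
m_{u,\varphi}(z)=|u(z)|\,e^{\frac\alpha2(|\varphi(z)|^2-|z|^2)}.
\]

Choe, Izuchi and Koo \cite{CIK} ruled out cancellation between two
composition operators, and Tien and Khoi \cite{TKdiff} did so for two
weighted ones. Longer sums with constant weights were considered by Cho,
Choe and Koo \cite{CCK}; according to \cite{CCKT}, their argument is
complete only for polynomial symbols. The general sum is
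\begin{equation}\label{eq:T}
T=\sum_{j=1}^NW_j,\qquad W_j=W_{u_j,\varphi_j},
\end{equation}
where all $u_j,\varphi_j$ are entire and
\emph{$\varphi_1,\dots,\varphi_N$ are pairwise distinct}. Put
\[
m_j=m_{u_j,\varphi_j},\qquad m=\Bigl(\sum_{j=1}^Nm_j^2\Bigr)^{1/2}.
\]
We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $\alpha$,
the symbols and, where it occurs, $p$. Thus $C$ is independent of the
weights. The notation $X\asymp Y$ means $X\lesssim Y\lesssim X$.

Our purpose is to give a simpler proof of the following results of Lin,
Lu, Yang and Zu \cite{LLYZ}.

\begin{theorem}\label{T1}
The sum \eqref{eq:T} is bounded on $\F_\alpha^2$ exactly when
$W_1,\dots,W_N$ are all bounded. In that case
$\|T\|\asymp\sum_j\|W_j\|$.
\end{theorem}

The second result concerns the essential norm $\|T\|_e$, the distance
from $T$ to the compact operators.

\begin{theorem}\label{T2}
Every bounded sum \eqref{eq:T} satisfies
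\[
\|T\|_e\asymp\limsup_{|z|\to\infty}m(z)\asymp\sum_{j=1}^N\|W_j\|_e.
\]
Hence $T$ is compact exactly when $W_1,\dots,W_N$ are all compact.
\end{theorem}

The third concerns the Schatten classes.

\begin{theorem}\label{T3}
For $0<p<\infty$, the sum \eqref{eq:T} lies in $\Sp_p$ exactly when
$W_1,\dots,W_N$ all lie in $\Sp_p$. In that case
$\|T\|_{\Sp_p}^p\asymp\sum_j\|W_j\|_{\Sp_p}^p$.
\end{theorem}

The boundedness and compactness equivalences were also obtained, between
Fock spaces with arbitrary exponents, by Tong and Yang \cite{TY} and by
Cho, Choe, Koo and Tien \cite{CCKT}. Yang and Yang \cite{YY} extended
these equivalences and Theorem~\ref{T3} to $\C^n$. The Schatten norm
comparison is stated in \cite{LLYZ} for nonconstant symbols; the version
above, and the norm comparison in Theorem~\ref{T1}, are in \cite{YY}. We
treat only the Hilbert space in one variable. We know \cite{TY} only from
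the accounts in \cite{LLYZ,YY}, so the following comparison of methods
does not include it.

Our proof replaces the two main steps of the earlier ones. The first step
is to show that the symbols are affine. In \cite{LLYZ,CCKT,YY} each
summand is isolated by an interpolating function or a differential
operator, keeping track of the loss where two symbols are close. The $N$
resulting inequalities are multiplied, the losses are absorbed in a
Gaussian, and Le's growth lemma \cite{Le}, or the logarithmic averaging
behind it, is applied. We do not isolate a summand. The images of the
monomials are the power sums $\sum_ju_j\varphi_j^n$. The maximum principle
bounds their exponential growth rate in $n$ by a multiple of $|z|$, and at
a generic point this rate is $\max_j|\varphi_j(z)|$.

The second step is the lower bound for $\|T\|_{\Sp_p}$. In \cite{LLYZ} it
requires a choice of sample points, their partition into sparse classes, a
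Schur test for an infinite Gram matrix and a factorization through a
diagonal operator. In \cite{YY} it rests on Gaussian localization and a
trace inequality for block operators. We observe instead that, for
nonconstant symbols, the normalized images of the reproducing kernels
under $T^*$ satisfy Bessel's inequality in integral form. H\"older's
inequality then gives the estimate for every $p$. No criterion for a
single weighted composition operator is assumed at any point.

Several ingredients are borrowed. From \cite{LLYZ} we keep the plan of
bounding a Gram matrix from below outside a disk, the use of the maximum
principle inside that disk, and the Lagrange polynomials for constant
symbols. Lemma~\ref{lem:gram} is essentially \cite[Lemma~4.1]{LLYZ},
proved here by computing a limit. Gram matrices and the grouping of
symbols by slope also appear in \cite{CCKT}. Testing on monomials is a
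familiar device on other spaces; see, for example, \cite{SL}.
Lemma~\ref{lem:holder} is a form of the Berezin--Lieb inequalities
\cite{Berezin,Lieb}, and similar uses of H\"older's inequality can be
found in \cite[Propositions~2.1 and~3.3]{PP}.

The proof applies also to the generalized Volterra-type operators
\[
V_{(g,\varphi)}f(z)=\int_0^zf(\varphi(\zeta))g'(\zeta)\,d\zeta
\]
studied by Mengestie \cite{Mengestie14}, and so gives the remaining
theorem of \cite{LLYZ}.

\begin{theorem}\label{T4}
Let $g_j,\varphi_j$, $1\le j\le N$, be entire, with the $\varphi_j$
pairwise distinct, and let $0<p<\infty$. On $\F_\alpha^2$, the operator
$\sum_jV_{(g_j,\varphi_j)}$ is bounded (respectively compact, or in
$\Sp_p$) exactly when all of its summands are.
\end{theorem}

Section~\ref{sec:prelim} fixes notation. Theorems~\ref{T1}, \ref{T2},
\ref{T3} and~\ref{T4} are proved in Sections~\ref{sec:bounded},
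\ref{sec:compact}, \ref{sec:schatten} and~\ref{sec:volterra},
respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fock spaces and weighted composition operators}

The unitary map $f\mapsto f(\cdot/\sqrt\alpha)$ of $\F_\alpha^2$ onto
$\F_1^2$ replaces $\varphi_j$ by $\sqrt\alpha\,\varphi_j(\cdot/\sqrt\alpha)$
and rescales the variable in $u_j$, $g_j$ and $m_j$. We therefore take
$\alpha=1$, and write $\F^2=\F_1^2$ and $d\lambda=dA/\pi$. We also discard
zero summands, so that \emph{no $u_j$ vanishes identically}. The constants
remain independent of the weights, because the family of symbols has only
finitely many subfamilies.

The normalized kernels $k_z(\zeta)=e^{\zeta\bar z-|z|^2/2}$ satisfy
$\ip f{k_z}=f(z)e^{-|z|^2/2}$ for $f\in\F^2$; see \cite{Zhu}. We have
\begin{equation}\label{eq:frame}
\|k_z\|=1,\qquad
\int_\C|\ip f{k_z}|^2\,d\lambda(z)=\|f\|^2,\qquad
k_z\to0\ \text{weakly as }|z|\to\infty.
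\end{equation}
A change of variables gives
\begin{equation}\label{eq:change}
\int_\C|\ip f{k_{az+b}}|^2\,d\lambda(z)=|a|^{-2}\|f\|^2\qquad(a\ne0).
\end{equation}
Let $\xi_j(z)=\overline{u_j(z)}\,e^{(|\varphi_j(z)|^2-|z|^2)/2}$. Then
$|\xi_j|=m_j$ and $W_jf(z)e^{-|z|^2/2}=\ip f{\xi_j(z)k_{\varphi_j(z)}}$.
Hence
\begin{equation}\label{eq:Wnorm}
\|W_jf\|^2=\int_\C m_j(z)^2\,|\ip f{k_{\varphi_j(z)}}|^2\,d\lambda(z),
\end{equation}
where both sides may be infinite. If $T$ is bounded, then also
\begin{equation}\label{eq:adjoint}
T^*k_z=\sum_{j=1}^N\xi_j(z)k_{\varphi_j(z)}.
\end{equation}

\subsection{Schatten ideals}

A compact operator between Hilbert spaces has a Schmidt expansion
$S=\sum_ns_n\ip{\cdot}{e_n}f_n$, with $s_n>0$ and with $(e_n)$ and $(f_n)$
orthonormal. It lies in $\Sp_p$ if $\|S\|_{\Sp_p}^p=\sum_ns_n^p$ is
finite. Clearly $\|S\|\le\|S\|_{\Sp_p}$, with equality in rank one. The
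class $\Sp_p$ is stable under composition with bounded operators, and
$\|S_1+S_2\|_{\Sp_p}\le C_p(\|S_1\|_{\Sp_p}+\|S_2\|_{\Sp_p})$; see
\cite{Simon}. In each theorem, therefore, the passage from the summands to
the sum is immediate, and only the converse needs proof.

\section{Boundedness}\label{sec:bounded}

\begin{lemma}\label{lem:affine}
If $T$ is bounded, then every $\varphi_j$ is affine.
\end{lemma}

\begin{proof}
Let $\sigma_n=T(z^n)=\sum_ju_j\varphi_j^n$. Since
$\|z^n\|=\sqrt{n!}\le n^{n/2}$ for $n\ge1$, we have
$|\sigma_n(z)|\le\|T\|\,n^{n/2}e^{|z|^2/2}$, and so
\begin{equation}\label{eq:outer}
|\sigma_n(z)/z^n|\le\|T\|\,e^{n/2}\qquad(|z|=\sqrt n).
\end{equation}
The functions $u_j$ and $\varphi_j$ are bounded on the unit circle. Hence
there are $C,A>0$, independent of $n$, such that
$|\sigma_n(z)/z^n|\le CA^n$ on both circles $|z|=1$ and $|z|=\sqrt n$. By
the maximum principle,
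\begin{equation}\label{eq:annulus}
|\sigma_n(z)|\le C(A|z|)^n\qquad(1\le|z|\le\sqrt n).
\end{equation}

Fix $z$ with $|z|\ge1$ at which the numbers $u_j(z)$ are nonzero and the
numbers $\varphi_j(z)$ are distinct; this excludes only a discrete set.
Since \eqref{eq:annulus} applies for all large $n$, the Taylor series
\[
\sum_{j=1}^N\frac{u_j(z)}{1-t\varphi_j(z)}=\sum_{n=0}^\infty\sigma_n(z)t^n
\]
has radius of convergence at least $1/(A|z|)$. The rational function on
the left has a pole at $t=1/\varphi_j(z)$ whenever $\varphi_j(z)\ne0$.
Therefore $|\varphi_j(z)|\le A|z|$. By continuity this holds for all
$|z|\ge1$, and Liouville's theorem shows that $\varphi_j$ is affine.
\end{proof}

\begin{lemma}\label{lem:gram}
For distinct affine maps $\varphi_j(z)=a_jz+b_j$, $1\le j\le N$, there are
$R,c>0$ such that
\[
\Bigl\|\sum_{j=1}^N\eta_jk_{\varphi_j(z)}\Bigr\|
\ge c\Bigl(\sum_{j=1}^N|\eta_j|^2\Bigr)^{1/2}
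\qquad(|z|\ge R,\ \eta\in\C^N).
\]
\end{lemma}

\begin{proof}
We may replace $k_{\varphi_j(z)}$ by its unimodular multiple
$x_j(z)=e^{-i\im(a_jz\bar b_j)}k_{\varphi_j(z)}$. The formula
$\ip{k_v}{k_w}=e^{-|v-w|^2/2+i\im(w\bar v)}$ shows that
$\ip{x_j(z)}{x_\ell(z)}$ equals $\ip{k_{b_j}}{k_{b_\ell}}$ if
$a_j=a_\ell$, and tends to $0$ as $|z|\to\infty$ if $a_j\ne a_\ell$. So
the Gram matrix of the $x_j(z)$ converges to a block diagonal matrix, with
one block for each slope. Within a block the points $b_j$ are distinct, so
the exponentials $k_{b_j}$ are linearly independent. The limit is
therefore positive definite, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $T$ be bounded. By Lemma~\ref{lem:affine}, $\varphi_j(z)=a_jz+b_j$.
By \eqref{eq:adjoint} and Lemma~\ref{lem:gram},
\begin{equation}\label{eq:key}
c\,m(z)\le\|T^*k_z\|\qquad(|z|\ge R).
\end{equation}
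Thus $m_j\lesssim\|T\|$ for $|z|\ge R$. On the disk $|z|\le R$ we have
$m_j\asymp|u_j|$, so the maximum principle extends this bound to all of
$\C$. If $a_j\ne0$, then \eqref{eq:Wnorm} and \eqref{eq:change} give
$\|W_j\|\le|a_j|^{-1}\sup m_j\lesssim\|T\|$.

Subtracting these summands from $T$, we find that $T_0=\sum_{a_j=0}W_j$
satisfies $\|T_0\|\lesssim\|T\|$. If $a_j=0$, choose a polynomial $q_j$
that equals $1$ at $b_j$ and vanishes at the other $b_\ell$ with
$a_\ell=0$. Then $u_j=T_0q_j$. Hence $W_jf=f(b_j)\,T_0q_j$ defines a
bounded operator of rank one, and again $\|W_j\|\lesssim\|T\|$.
\end{proof}

\section{Compactness}\label{sec:compact}

Given \eqref{eq:key}, the usual argument for a single operator applies.

\begin{proof}[Proof of Theorem~\ref{T2}]
If $K$ is compact, then $\|K^*k_z\|\to0$ as $|z|\to\infty$, by
\eqref{eq:frame}. Hence $\limsup\|T^*k_z\|\le\|T-K\|$, and \eqref{eq:key}
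yields
\[
c\limsup_{|z|\to\infty}m(z)\le\|T\|_e\le\sum_{j=1}^N\|W_j\|_e.
\]
It remains to show that $\|W_j\|_e\lesssim\limsup m$. If $a_j=0$, then
$\|W_j\|_e=0$. Suppose $a_j\ne0$, and let $Q_n$ be the orthogonal
projection onto the closed span of $z^n,z^{n+1},\dots$. Since $I-Q_n$ has
finite rank, \eqref{eq:Wnorm} and \eqref{eq:change} give, for every $r>0$,
\[
\|W_j\|_e^2\le\|W_jQ_n\|^2
\le\int_{|z|\le r}m(z)^2\|Q_nk_{\varphi_j(z)}\|^2\,d\lambda(z)
+|a_j|^{-2}\sup_{|z|>r}m(z)^2.
\]
The integral tends to $0$ as $n\to\infty$, by dominated convergence. Now
let $r\to\infty$.
\end{proof}

\section{Schatten-class membership}\label{sec:schatten}

We use H\"older's inequality in the following form. If $\mu$ is a positive
measure of total mass at most $M$ and $x\ge0$ is measurable, then
\begin{equation}\label{eq:holder}
\int x^p\,d\mu\le M^{1-p/2}\Bigl(\int x^2\,d\mu\Bigr)^{p/2}
\qquad(0<p\le2),
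\end{equation}
and the reverse inequality holds for $p\ge2$.

\begin{lemma}\label{lem:holder}
Let $S$ be a compact operator on $\F^2$. Put $\tau(z)=\|S^*k_z\|$ and
$h_z=S^*k_z/\tau(z)$, with $h_z=0$ where $\tau(z)=0$. Suppose that, for
some $B>0$,
\begin{equation}\label{eq:bessel}
\int_\C|\ip f{h_z}|^2\,d\lambda(z)\le B\|f\|^2\qquad(f\in\F^2).
\end{equation}
Then, with infinite values allowed,
\begin{equation}\label{eq:twosided}
\|S\|_{\Sp_p}^p\le\int_\C\tau^p\,d\lambda\le B^{1-p/2}\|S\|_{\Sp_p}^p
\qquad(0<p\le2),
\end{equation}
and both inequalities are reversed for $p\ge2$.
\end{lemma}

\begin{proof}
Let $S=\sum_ns_n\ip{\cdot}{e_n}f_n$ be a Schmidt expansion. Computing
$\|S^*k_z\|^2$ from this expansion and $\|Se_n\|^2$ from \eqref{eq:frame},
we get
\[
\tau(z)^2=\sum_ns_n^2\,|\ip{f_n}{k_z}|^2,\qquad
s_n^2=\int_\C\tau(z)^2\,|\ip{e_n}{h_z}|^2\,d\lambda(z).
\]
The weights $|\ip{f_n}{k_z}|^2$ have sum at most $1$, and the measure
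$|\ip{e_n}{h_z}|^2\,d\lambda(z)$ has mass at most $B$. For $p\le2$,
\eqref{eq:holder} therefore gives
\[
\sum_ns_n^p\,|\ip{f_n}{k_z}|^2\le\tau(z)^p,\qquad
\int_\C\tau(z)^p\,|\ip{e_n}{h_z}|^2\,d\lambda(z)\le B^{1-p/2}s_n^p,
\]
and both are reversed for $p\ge2$. Integrate the first inequality in $z$,
using \eqref{eq:frame}. Sum the second over $n$, using that
$\sum_n|\ip{e_n}{h_z}|^2=1$ when $\tau(z)>0$; indeed, $h_z$ is then a unit
vector in the range of $S^*$, hence in the closed span of the $e_n$. This
proves \eqref{eq:twosided} and its reverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $T\in\Sp_p$. By Theorem~\ref{T2}, every $W_j$ is compact. If $a_j=0$,
then $W_j$ has rank one, and Theorem~\ref{T1} gives
$\|W_j\|_{\Sp_p}=\|W_j\|\lesssim\|T\|\le\|T\|_{\Sp_p}$. Removing these
summands increases $\|T\|_{\Sp_p}$ by at most a constant factor, so we may
assume that all $a_j\ne0$.

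The operator $S=W_j$ has $\tau=m_j$, and by \eqref{eq:change} it satisfies
\eqref{eq:bessel} with $B=|a_j|^{-2}$. For $S=T$, the Cauchy--Schwarz
inequality, \eqref{eq:adjoint} and \eqref{eq:key} give
\[
|\ip f{h_z}|^2\le c^{-2}\sum_{j=1}^N|\ip f{k_{\varphi_j(z)}}|^2
\qquad(|z|\ge R),
\]
while $|\ip f{h_z}|\le\|f\|$ for $|z|<R$. By \eqref{eq:change}, $T$
satisfies \eqref{eq:bessel} with $B=R^2+c^{-2}\sum_j|a_j|^{-2}$. Thus
Lemma~\ref{lem:holder} applies to both operators, and
\[
\|W_j\|_{\Sp_p}^p
\lesssim\int_\C m_j^p\,d\lambda
\lesssim\|T\|^p+\int_\C\|T^*k_z\|^p\,d\lambda(z)
\lesssim\|T\|_{\Sp_p}^p.
\]
The middle step uses $m_j\lesssim\|T\|$ for $|z|<R$ and \eqref{eq:key} for
$|z|\ge R$.
\end{proof}

\section{Finite sums of generalized Volterra-type integral operators}
\label{sec:volterra}

Differentiation turns $V_{(g,\varphi)}$ into a weighted composition
operator with a slightly larger target space. Put
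$\omega(z)=(1+|z|^2)^{-1/2}e^{-|z|^2/2}$, and let $H$ be the Hilbert space
of entire functions with
$\|h\|_H^2=\int_\C|h|^2\omega^2\,d\lambda<\infty$. The monomials form an
orthogonal basis of $H$, and for $n\ge1$,
\[
\frac{n!}{2}\le\|nz^{n-1}\|_H^2
=n^2\int_0^\infty\frac{t^{n-1}e^{-t}}{1+t}\,dt\le2\,n!.
\]
Indeed, the integral is at least $(n-1)!/(n+1)$ by Jensen's inequality. It
is at most $(n-2)!$ for $n\ge2$, and at most $1$ for $n=1$. So
differentiation is an isomorphism of $\{F\in\F^2:F(0)=0\}$ onto $H$, and
$\|F\|^2\le2\|F'\|_H^2$ on this subspace. This is the Hilbert space case
of the known Littlewood--Paley formula for Fock spaces; see
\cite{Constantin}.

Define $\kappa_z\in H$ by $\ip h{\kappa_z}_H=\omega(z)h(z)$. The
Cauchy--Schwarz inequality, applied to the Taylor series of $F$, gives
$\omega(z)|F'(z)|\le\|F\|$. Hence
\begin{equation}\label{eq:frameH}
\|\kappa_z\|_H\le\sqrt2,\qquad
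\int_\C|\ip h{\kappa_z}_H|^2\,d\lambda(z)=\|h\|_H^2,\qquad
\kappa_z\to0\ \text{weakly as }|z|\to\infty,
\end{equation}
where the last assertion follows from the first by testing on polynomials.

\begin{proof}[Proof of Theorem~\ref{T4}]
Put $u_j=g_j'$. The function $V_{(g_j,\varphi_j)}f$ vanishes at $0$ and
has derivative $W_jf$. By the isomorphism above, it suffices to prove
Theorems~\ref{T1}--\ref{T3} for $T=\sum_jW_j$ as an operator from $\F^2$
to $H$.

Redefine $\xi_j=\overline{u_j}\,\omega\,e^{|\varphi_j|^2/2}$ and
$m_j=|\xi_j|$. Then \eqref{eq:Wnorm} and \eqref{eq:adjoint} hold with
$\|W_jf\|_H^2$ and $T^*\kappa_z$ on their left sides. Formula
\eqref{eq:change} and Lemma~\ref{lem:gram} concern the domain and are
unaffected. Now read Sections~\ref{sec:bounded}--\ref{sec:schatten} with
the target kernel $k_z$ replaced by $\kappa_z$, and \eqref{eq:frame} by
\eqref{eq:frameH}. There are three changes. First, the right side of
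\eqref{eq:outer} gains the factor $\sqrt{2(1+n)}\le2^n$, which is absorbed
in $A^n$. Second, the bounds for $\|T^*\kappa_z\|$ and
$\limsup\|T^*\kappa_z\|$ become $\sqrt2\,\|T\|$ and $\sqrt2\,\|T\|_e$.
Third, the first use of \eqref{eq:holder} in Lemma~\ref{lem:holder} has
$M=2$ in place of $M=1$. Each change affects only a constant, so the three
theorems hold with target $H$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Berezin}
F.~A. Berezin, \emph{Covariant and contravariant symbols of operators},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 1134--1167.

\bibitem{CMS}
B.~J. Carswell, B.~D. MacCluer and A.~Schuster, \emph{Composition
operators on the Fock space}, Acta Sci. Math. (Szeged) \textbf{69} (2003),
871--887.

\bibitem{CCK}
H.~R. Cho, B.~R. Choe and H.~Koo, \emph{Linear combinations of composition
operators on the Fock--Sobolev spaces}, Potential Anal. \textbf{41}
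(2014), 1223--1246.

\bibitem{CCKT}
H.~R. Cho, B.~R. Choe, H.~Koo and P.~T. Tien, \emph{The rigidity
phenomenon for weighted composition operators on the Fock spaces},
arXiv:2611.26206.

\bibitem{CIK}
B.~R. Choe, K.~Izuchi and H.~Koo, \emph{Linear sums of two composition
operators on the Fock space}, J. Math. Anal. Appl. \textbf{369} (2010),
112--119.

\bibitem{Constantin}
O.~Constantin, \emph{A Volterra-type integration operator on Fock spaces},
Proc. Amer. Math. Soc. \textbf{140} (2012), 4247--4257.

\bibitem{CM}
C.~C. Cowen and B.~D. MacCluer, \emph{Composition Operators on Spaces of
Analytic Functions}, CRC Press, 1995.

\bibitem{KM}
T.~Kriete and J.~Moorhouse, \emph{Linear relations in the Calkin algebra
for composition operators}, Trans. Amer. Math. Soc. \textbf{359} (2007),
2915--2944.

\bibitem{Le}
T.~Le, \emph{Normal and isometric weighted composition operators on the
Fock space}, Bull. Lond. Math. Soc. \textbf{46} (2014), 847--856.

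\bibitem{Lieb}
E.~H. Lieb, \emph{The classical limit of quantum spin systems}, Comm.
Math. Phys. \textbf{31} (1973), 327--340.

\bibitem{LLYZ}
Z.~Lin, Y.~Lu, R.~Yang and C.~Zu, \emph{Finite sums of weighted
composition operators on the Fock space}, arXiv:2611.19948.

\bibitem{Mengestie13}
T.~Mengestie, \emph{Volterra type and weighted composition operators on
weighted Fock spaces}, Integral Equations Operator Theory \textbf{76}
(2013), 81--94.

\bibitem{Mengestie14}
T.~Mengestie, \emph{Product of Volterra type integral and composition
operators on weighted Fock spaces}, J. Geom. Anal. \textbf{24} (2014),
740--755.

\bibitem{Moorhouse}
J.~Moorhouse, \emph{Compact differences of composition operators},
J. Funct. Anal. \textbf{219} (2005), 70--92.

\bibitem{PP}
J.~Pau and J.~\'A. Pel\'aez, \emph{Schatten classes of integration
operators on Dirichlet spaces}, J. Anal. Math. \textbf{120} (2013),
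255--289; arXiv:1302.2417.

\bibitem{SS}
J.~H. Shapiro and C.~Sundberg, \emph{Isolation amongst the composition
operators}, Pacific J. Math. \textbf{145} (1990), 117--152.

\bibitem{SL}
Y.~Shi and S.~Li, \emph{Linear combination of composition operators on
$H^\infty$ and the Bloch space}, arXiv:1802.04092.

\bibitem{Simon}
B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American
Mathematical Society, 2005.

\bibitem{TKdiff}
P.~T. Tien and L.~H. Khoi, \emph{Differences of weighted composition
operators between the Fock spaces}, Monatsh. Math. \textbf{188} (2019),
183--193.

\bibitem{TKsingle}
P.~T. Tien and L.~H. Khoi, \emph{Weighted composition operators between
different Fock spaces}, Potential Anal. \textbf{50} (2019), 171--195.

\bibitem{TY}
Tong and Yang, work on finite sums of weighted composition operators
between Fock spaces (2026), as cited in \cite{LLYZ,YY}.

\bibitem{Ueki}
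S.~Ueki, \emph{Weighted composition operator on the Fock space}, Proc.
Amer. Math. Soc. \textbf{135} (2007), 1405--1410.

\bibitem{YY}
R.~Yang and Z.~Yang, \emph{Finite sums of weighted composition operators
on Fock spaces over $\C^n$}, arXiv:2612.44097.

\bibitem{Zhu}
K.~Zhu, \emph{Analysis on Fock Spaces}, Graduate Texts in Mathematics,
vol.~263, Springer, 2012.

\end{thebibliography}

\end{document}
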